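\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Causality detected in reconstructed state space.\\
Limit theorems for uni-directionally coupled chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
The measures $M$ and $L$ and convergent cross-mapping are used to decide which of two dynamical systems drives the other. Their success on chaotic systems has been documented numerically. We prove limit theorems for them along one noise-free orbit, with no assumption on mixing.

For any ergodic pair, the measures tend to $1$ if the estimated state is a function of the observed one. If it has positive conditional entropy, then $M$ and $L$ stay away from $1$ and the cross-mapping error stays away from $0$. For faithfully reconstructed maps and flows with an SRB measure, a positive conditional Lyapunov exponent therefore guarantees the correct direction. For hyperbolic SRB measures of maps we obtain explicit limit formulas. There each method reaches $1$ in both directions if and only if the systems are synchronized.

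Some hypothesis of this kind is necessary. We construct two independent smooth systems, one of them chaotic, for which all three methods converge to a false causal link.
\end{abstract}

\section{Introduction}

Deciding from two measured signals which system drives the other is a recurring task in neuroscience, ecology and climate research. The basic model is the uni-directional coupling
\[
x(n+1)=F(x(n)),\qquad y(n+1)=G(y(n),x(n))
\]
of a driver $x$ and a response $y$. It includes flows sampled at a fixed step. We call the systems \emph{synchronized} if $y=\Psi(x)$ almost surely for a measurable $\Psi$. This covers both strong and weak synchronization in the sense of Pyragas \cite{pyragas}.

State-space methods find the nearest neighbors of a point in one reconstruction and check whether the simultaneous points are close in the other. Krakovská et al.\ \cite{source} compared three of them: measure $M$ \cite{andrz}, measure $L$ \cite{chich} and cross-mapping \cite{sugi}. On nine pairs of Hénon, Rössler and Lorenz systems, they found numerically that all three identify the driver and the onset of synchronization. Later comparisons and tests \cite{krak18,sauer} were also evaluated numerically, and failures were observed for nearly periodic signals \cite{monster}.

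The existing theory concerns the map between the two reconstructions. Cummins et al.\ \cite{cummins} related its existence and injectivity to the interaction graph, and O'Shaughnessy et al.\ \cite{osh} studied whether it preserves distances. Neither work determines the behavior of the measures. The difficult direction is the one in which no such map exists. There one must exclude that the neighbors along a single deterministic orbit predict the other system anyway.

For independent samples, limits of similar statistics were found by Azadkia and Chatterjee \cite{ac} and Deb et al.\ \cite{deb}. Kroll \cite{kroll} treated a related rank correlation for strongly mixing processes, a class that excludes nontrivial deterministic state sequences. On orbits, there are recent results for pair correlations under mixing assumptions \cite{baker} and for the false nearest neighbors algorithm \cite{spiewak}. We know of no earlier theorem giving the limits of the three causality measures on noise-free orbits.

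Here we show that conditional entropy resolves the difficult direction for arbitrary ergodic data (Theorem \ref{t1}). This turns the observation of \cite{source} into a theorem for SRB measures with a positive conditional exponent (Theorem \ref{t2}). For hyperbolic SRB measures we obtain a necessary and sufficient condition (Theorem \ref{t3}). For general ergodic systems the methods can fail, even with unlimited clean data (Theorem \ref{t4}).

Section 2 introduces the data, the measures and three lemmas about them.

Section 3 treats several classes of coupled systems in turn.

Section 4 summarizes the results and their limitations.

The Appendix contains the proof of Theorem \ref{t3}.

\section{Data and methods}

\subsection{Data}

The states $x$ and $y$ lie in submanifolds of Euclidean spaces. We assume that $F$ and $T(x,y)=(F(x),G(y,x))$ are $C^\infty$ diffeomorphisms. The initial state $z=(x,y)$ is drawn from an ergodic invariant probability $\mu$ with compact support. One smooth scalar function of each system is recorded, and $X_n$, $Y_n$ are the resulting delay vectors. We use two hypotheses.

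\begin{itemize}
\item[(H1)] The driver has positive entropy. On the support of its distribution, the map $x\mapsto X_0$ is injective and has injective derivative.
\item[(H2)] $Y_0$ determines $z$ almost surely.
\end{itemize}
The two reconstruction properties are those supplied, for generic systems and large embedding dimension, by the theorems of Takens \cite{takens} and Stark \cite{stark}.

The measure $\mu$ is \emph{SRB} if it has a positive Lyapunov exponent and its conditional measures on unstable manifolds are absolutely continuous. It is \emph{hyperbolic} if no exponent is zero.

The measures themselves are analyzed in a wider setting. Let $T$ be any invertible ergodic transformation of a standard probability space, and write $f_n=f\circ T^n$. Let $U_n\in\mathbb{R}^d$ and $V_n$ be two bounded vector sequences of this form. We assume throughout that, almost surely, neither sequence takes the same value twice. In particular their distributions have no atoms. The first coordinate $v_n$ of $V_n$ is assumed non-constant. Under (H1) and (H2), both $(U,V)=(X,Y)$ and $(U,V)=(Y,X)$ qualify, since almost no orbit of the driver is periodic.

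\subsection{Conditional entropy and conditional Lyapunov exponents}

Let $\cU=\sigma(U_n:n\in\mathbb{Z})$. For a finite-valued variable $\zeta$, put $h(\zeta|\cU)=H(\zeta_0\,|\,\cU\vee\sigma(\zeta_m:m<0))$. The \emph{relative Pinsker algebra} $\cP\supset\cU$ is the largest invariant $\sigma$-algebra in which all finite-valued variables have $h(\zeta|\cU)=0$. Let $h(V|U)$ be the supremum of $h(\zeta|\cU)$ over finite-valued functions $\zeta$ of $V_0$. Thus $h(V|U)>0$ exactly when $V_0$ is not $\cP$-measurable.

We need the relative Rokhlin--Sinai theorem (see \cite{glasner} for this theory). For finite-valued $\zeta$, up to null sets,
\begin{equation}\label{tail}
\bigcap_{t\ge1}\bigl(\cP\vee\sigma(\zeta_m:m\le-t)\bigr)=\cP .
\end{equation}
Indeed, the left side is invariant. If a finite-valued $\zeta'$ is measurable with respect to it, Pinsker's formula gives
\[
h(\zeta'|\cP)=h(\zeta,\zeta'|\cP)-h\bigl(\zeta\,|\,\cP\vee\sigma(\zeta'_m:m\in\mathbb{Z})\bigr)=h(\zeta|\cP)-h(\zeta|\cP)=0 .
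\]
Since $\cP$ has zero entropy over $\cU$, it follows that $h(\zeta'|\cU)=0$.

In the smooth setting, the conditional exponents are those of the cocycle $D_yG$. Let $\lambda_c$ be the largest. As $DT$ is block triangular, the exponents of $T$ are those of $F$ together with the conditional ones. For an SRB measure, the entropy $h(T)$ equals the sum of the positive exponents of $T$ \cite{ls}, while $h(F)$ is at most the corresponding sum for $F$ \cite{ruelle}. Hence
\begin{equation}\label{ent}
h(T)-h(F)\ge\lambda_c\qquad\text{if $\mu$ is SRB.}
\end{equation}

\subsection{State space based causality measures}

Fix $k\ge1$, and let $\av{\cdot}$ denote the average over $n=1,\dots,N$. Let $r_1(n),\dots,r_k(n)$ be the indices of the Euclidean nearest neighbors of $U_n$ among the other points $U_1,\dots,U_N$. Ties are broken by index. Put $r_0(n)=n$ and $d_j(n)=|U_{r_j(n)}-U_n|$. We often write $r_j$ for $r_j(n)$. All limits are for $N\to\infty$.

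\subsubsection*{Measures $M$ and $L$}

Let $R_n$ be the mean squared distance from $V_n$ to the other points $V_m$, and $R_n^k$ the mean squared distance to the $k$ nearest of them. Let $\mathrm{rk}_n(m)$ be the rank of $|V_m-V_n|$ among these $N-1$ distances. Then
\[
M(V|U)=\av{\frac{R_n-\frac1k\sum_{j=1}^k|V_n-V_{r_j}|^2}{R_n-R_n^k}},\qquad
L(V|U)=\av{\frac{\frac N2-\frac1k\sum_{j=1}^k\mathrm{rk}_n(r_j)}{\frac N2-\frac{k+1}2}}.
\]

\subsubsection*{Cross-mapping}

The estimate of $v_n$ is $\hat v_n=\sum_{j=1}^kw_{n,j}v_{r_j}$. The weights $w_{n,j}$ sum to one and are proportional to $\exp(-d_j(n)/d_1(n))$. The measure $CM(V|U)$ is the sample correlation of $v_n$ and $\hat v_n$.

For each method, a larger value for $X|Y$ than for $Y|X$ is read as ``$X$ drives $Y$''.

\subsubsection*{Limit formulas}

Let $\nu$ be the law of $V_0$ and $K$ its support. For $a,b\in K$ put
\[
R(a)=\int|a-c|^2d\nu(c),\qquad \kappa_M(a,b)=\frac{|a-b|^2}{R(a)},\qquad \kappa_L(a,b)=2\nu\{c:|c-a|<|b-a|\}.
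\]
Define $\bar\kappa_L$ in the same way with $\le$. All three kernels vanish exactly when $a=b$. The kernel $\kappa_M$ is continuous and $\kappa_L$ is lower semicontinuous.

Let $V'$ and $V_0$ be independent and identically distributed conditionally on $U_0$, and let $\theta=\Var\E[v_0|U_0]/\Var v_0$. We say that \emph{the limit formulas hold} if, almost surely,
\begin{equation}\label{lim}
\begin{gathered}
M(V|U)\to1-\E\kappa_M(V_0,V'),\\
1-\E\bar\kappa_L(V_0,V')\le\liminf L(V|U)\le\limsup L(V|U)\le1-\E\kappa_L(V_0,V'),\\
\theta\le\liminf CM(V|U)\le\limsup CM(V|U)\le\frac{\theta}{\sqrt{\theta+(1-\theta)/k}} .
\end{gathered}
\end{equation}
The two bounds for $L$ agree if spheres are $\nu$-null. If $V_0$ is a function of $U_0$, all bounds equal $1$. Otherwise the upper bounds for $M$ and $L$ are below $1$, and so is the one for $CM$ unless $v_0$ is a function of $U_0$.

\subsection{Properties of the neighbors}

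The first lemma is Stone's cone argument \cite{stone}, used much as in \cite{ac}. Put $\rho_N=N^{-1/(d+1)}$.

\begin{lemma}\label{l1}
\begin{itemize}
\item[(a)] Each point is among the $k$ nearest neighbors of at most $k\gamma$ points, where $\gamma$ depends only on $d$.
\item[(b)] $d_k(n)\le\rho_N$ for all but $o(N)$ indices $n$.
\item[(c)] For bounded Borel $\phi$, $\av{|\phi(U_{r_j})-\phi(U_n)|}\to0$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover $\mathbb{R}^d$ by $\gamma$ cones with apex $U_m$, within each of which all angles are below $60^\circ$. Among any $k+1$ points of one cone, the farthest from $U_m$ is strictly closer to the other $k$ than to $U_m$. So $U_m$ is not one of its $k$ nearest neighbors.

(b) Cover the range of $U$ by $O(\rho_N^{-d})=o(N)$ cubes of diameter $\rho_N$. An exceptional point lies in a cube containing at most $k$ points.

(c) For bounded continuous $\phi'$ the claim follows from (b). Choose $\phi'$ with $\E|\phi-\phi'|(U_0)\le\varepsilon$. By (a) and Birkhoff's theorem, the upper limit for $\phi$ is at most $(k\gamma+1)\varepsilon$.
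\end{proof}

The next lemma is the main tool. It says that neighbors chosen in $U$ behave as if they were conditionally independent given $\cP$.

\begin{lemma}\label{l2}
Let $f,g$ be bounded random variables, $\bar f=\E[f|\cP]$ and $\bar g=\E[g|\cP]$. Let $i\ne j$ lie in $\{0,\dots,k\}$. Let $c_n$, which may depend on $N$, be uniformly bounded and $\cP$-measurable. Then
\[
\av{c_n\,(f_{r_i}g_{r_j}-\bar f_{r_i}\bar g_{r_j})}\to0\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\zeta=(f,g)$ is finite-valued. Put $\mathcal H_m=\cP\vee\sigma(\zeta_l:l\le m)$ and
\[
\varepsilon_t=\E\bigl|\E[f|\mathcal H_{-t}]-\bar f\bigr|+\E\bigl|\E[g|\mathcal H_{-t}]-\bar g\bigr| .
\]
By (\ref{tail}) and reverse martingale convergence, $\varepsilon_t\to0$.

Fix $t\ge1$. Suppose that $A_{N,m}$ is $\mathcal H_{m-t}$-measurable and $|A_{N,m}|\le A$. Along each residue class modulo $t$, the variables $A_{N,m}(f_m-\E[f_m|\mathcal H_{m-t}])$ are bounded martingale differences. By Azuma's inequality and the Borel--Cantelli lemma, their average over $m\le N$ tends to zero. Birkhoff's theorem, applied to $|\E[f|\mathcal H_{-t}]-\bar f|$, then gives
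\begin{equation}\label{mart}
\limsup\Bigl|\frac1N\sum_{m\le N}A_{N,m}(f_m-\bar f_m)\Bigr|\le A\varepsilon_t
\end{equation}
almost surely. The same holds for $g$.

Consider the indices $n$ with $r_j\le r_i-t$, and write
\[
f_{r_i}g_{r_j}-\bar f_{r_i}\bar g_{r_j}=g_{r_j}(f_{r_i}-\bar f_{r_i})+\bar f_{r_i}(g_{r_j}-\bar g_{r_j}).
\]
Group the first terms by the value $m=r_i$. The coefficient of $f_m-\bar f_m$ is
\[
A_{N,m}=\sum_{n:\ r_i(n)=m,\ r_j(n)\le m-t}c_n\,g_{r_j(n)} .
\]
It is $\mathcal H_{m-t}$-measurable, because all neighbor indices are $\cU$-measurable. By Lemma \ref{l1}(a) it is bounded independently of $N$ and $t$. Group the second terms by $m=r_j$. Their coefficients are bounded and $\cP$-measurable. By (\ref{mart}), these indices contribute $O(\varepsilon_t)$. So do those with $r_i\le r_j-t$, by symmetry.

It remains to count the $n$ with $|r_i-r_j|<t$. Apart from $o(N)$ of them, $m=r_i$ satisfies $\min_{0<|l|<t}|U_{m+l}-U_m|\le2\rho_N$. This minimum is a stationary, almost surely positive sequence, so by Birkhoff's theorem only $o(N)$ indices $m$ have this property. Each is used by at most $k\gamma$ indices $n$. Now let $t\to\infty$.
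\end{proof}

Let $Q_N$ be the empirical distribution of the pairs $(V_n,V_{r_j(n)})$, $n\le N$, $1\le j\le k$. For a function $f$ on $K$, put $\tilde f(u)=\E[f(V_0)|U_0=u]$.

\begin{lemma}\label{l3}
(a) Almost surely, $M(V|U)=1-\int\kappa_M\,dQ_N+o(1)$. Along any subsequence on which $Q_N\to Q$ weakly, the limit points of $L(V|U)$ lie between $1-\int\bar\kappa_L\,dQ$ and $1-\int\kappa_L\,dQ$.

(b) The limit formulas hold if, almost surely,
\begin{equation}\label{ind}
\av{c_n\bigl(f(V_{r_i})g(V_{r_j})-\tilde f(U_n)\tilde g(U_n)\bigr)}\to0
\end{equation}
for all continuous $f,g$, all $i\ne j$, and $c_n$ equal to $1$ or to a product of one or two of the weights $w_{n,l}$.
\end{lemma}

\begin{proof}
(a) The empirical distribution $\nu_N$ of $V_1,\dots,V_N$ converges to $\nu$. Hence $R_n-R(V_n)\to0$ uniformly in $n$. Every ball of a finite cover of $K$ by small balls centered in $K$ eventually contains $k+1$ points, so $\max_nR_n^k\to0$. Since $R\ge\Var v_0>0$, the claim for $M$ follows.

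The mean of the ranks, divided by $N$, lies between the $Q_N\otimes\nu_N$-measures of the open set $\{(a,b,c):|c-a|<|b-a|\}$ and of the closed set defined with $\le$. The claim for $L$ follows from the portmanteau theorem.

(b) With $c_n=1$ and $i=0$, (\ref{ind}) shows that $Q_N$ converges to the law of $(V_0,V')$. This settles $M$ and $L$. Put $p_n=\E[v_n|U_n]$. Expanding $\hat v_n$ and using (\ref{ind}) gives $\av{\hat v_n}\to\E v_0$, $\av{v_n\hat v_n}\to\E p_0^2$ and
\[
\av{\hat v_n^2}=\E p_0^2+\Bigl\langle\Var(v_n|U_n)\sum_jw_{n,j}^2\Bigr\rangle+o(1).
\]
The bounds for $CM$ follow from $1/k\le\sum_jw_{n,j}^2\le1$.
\end{proof}

\section{Causality detection in classes of coupled systems}

\subsection{Ergodic driver $\rightarrow$ ergodic response}

We begin with the general sequences $U$, $V$ of Section 2.1. No smoothness is assumed, and non-invertible maps are included through their natural extensions. Put
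\[
\Delta(\kappa)=\E\min_{b\in K}\E[\kappa(V_0,b)\,|\,\cP],\qquad\sigma_n^2=\Var(v_n|\cP).
\]

\subsubsection*{Results of causality detection}

\begin{theorem}\label{t1}
The following statements hold almost surely.
\begin{itemize}
\item[(i)] If $V_0$ is a measurable function of $U_0$, then $M(V|U)$, $L(V|U)$ and $CM(V|U)$ tend to $1$. More generally, the limit formulas hold whenever the law of $V_0$ given $\cP$ depends only on $U_0$.
\item[(ii)] $\limsup M(V|U)\le1-\Delta(\kappa_M)$ and $\limsup L(V|U)\le1-\Delta(\kappa_L)$. Both bounds are below $1$ if and only if $h(V|U)>0$.
\item[(iii)] $\liminf\av{(v_n-\hat v_n)^2}\ge\E\sigma_0^2$. If $\sigma_0>0$ almost surely, then
\[
\limsup CM(V|U)\le\sqrt{1-\E\sigma_0^2/\Var v_0}<1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $\E[f(V_m)|\cP]=\tilde f(U_m)$. Lemma \ref{l2} and Lemma \ref{l1}(c) give (\ref{ind}), and Lemma \ref{l3}(b) applies.

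(ii) Let $\pi_m$ be the law of $V_m$ given $\cP$. By Lemma \ref{l2} and the Stone--Weierstrass theorem, for all continuous $\kappa$ on $K\times K$,
\[
\av{\kappa(V_n,V_{r_j})}=\av{\iint\kappa\,d\pi_n\,d\pi_{r_j}}+o(1)\ge\av{\min_{b\in K}\int\kappa(a,b)\,d\pi_n(a)}+o(1).
\]
The right side tends to $\Delta(\kappa)$ by Birkhoff's theorem. So every limit point $Q$ of $Q_N$ satisfies $\int\kappa\,dQ\ge\Delta(\kappa)$. This extends to $\kappa_L$, which is an increasing limit of continuous kernels, because minima over the compact set $K$ commute with such limits. Lemma \ref{l3}(a) gives the bounds.

For both kernels the minimum over $b$ is attained, and it is zero only if $\pi_0$ is a point mass. Thus $\Delta=0$ exactly when $V_0$ is $\cP$-measurable.

(iii) Put $p_n=\E[v_n|\cP]$ and $e_n=v_n-p_n$. Lemma \ref{l2} gives $\av{e_n\hat v_n}\to0$, and Birkhoff's theorem gives $\av{e_n}\to0$ and $\av{e_np_n}\to0$. Therefore
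\[
\av{(v_n-\hat v_n)^2}=\E\sigma_0^2+\av{(p_n-\hat v_n)^2}+o(1).
\]
Also, the sample covariance of $v$ and $\hat v$ equals that of $p$ and $\hat v$, up to $o(1)$. Since $\Var p_0=\Var v_0-\E\sigma_0^2$, the bound on $CM$ follows from the Cauchy--Schwarz inequality, provided the sample variance of $\hat v$ stays away from zero.

To check this, write $\hat v_n=\hat p_n+\hat e_n$, with the same weights and neighbors. Lemma \ref{l2} gives $\av{\hat e_n}\to0$, $\av{\hat p_n\hat e_n}\to0$ and
\[
\av{\hat e_n^2}=\Bigl\langle\sum_jw_{n,j}^2\sigma_{r_j}^2\Bigr\rangle+o(1)\ge k^{-2}\av{\sigma_{r_1}^2}+o(1),
\]
as $w_{n,1}\ge1/k$. Choose $\varepsilon>0$ such that $\sigma_0\le\varepsilon$ has probability below $1/(2k\gamma)$. By Lemma \ref{l1}(a), eventually $\sigma_{r_1}>\varepsilon$ for at least half of the indices $n$. The sample variance is thus at least $\varepsilon^2/(2k^2)+o(1)$.
\end{proof}

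\subsection{Chaotic driver $\rightarrow$ conditionally unstable response}

We return to smooth systems. The regime $\lambda_c>0$ is the one regarded in \cite{source} as unsynchronized. Zero exponents are allowed, so sampled flows are covered.

\subsubsection*{Results of causality detection}

\begin{theorem}\label{t2}
Assume (H1) and (H2). Then $M(X|Y)$, $L(X|Y)$ and $CM(X|Y)$ tend to $1$ almost surely. If the systems are synchronized, so do the measures for $Y|X$.

If $\mu$ is SRB and $\lambda_c>0$, there is a constant $\varepsilon>0$ such that, almost surely,
\[
\limsup M(Y|X)\le1-\varepsilon,\qquad\limsup L(Y|X)\le1-\varepsilon,
\]
and the mean squared error of cross-mapping from $X$ to $Y$ has lower limit at least $\varepsilon$. Moreover, if the recorded function $\varphi(y)$ is replaced by $\varphi(y)+\ell\cdot y$, then for Lebesgue almost every vector $\ell$ we have $\limsup CM(Y|X)<1$ almost surely.
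\end{theorem}

\begin{proof}
By (H2), $X_0$ is a function of $Y_0$. Under synchronization, $Y_0$ is also a function of $X_0$, by (H1). The first two claims follow from Theorem \ref{t1}(i).

Now take $(U,V)=(X,Y)$, so that $\cU$ is generated by $x$. By (\ref{ent}), $T$ has positive entropy relative to $\cU$, so $\cP$ is not the full $\sigma$-algebra. By (H2), $Y_0$ is not $\cP$-measurable. Neither is $\varphi(y)$, since $Y_0$ consists of its delays. Parts (ii) and (iii) of Theorem \ref{t1} give $\varepsilon$.

The event that the law of $z$ given $\cP$ is a point mass is invariant and does not have probability one. By ergodicity it is null. As $x$ is $\cP$-measurable, the support of the conditional law of $y$ almost surely contains two different points. The vectors $\ell$ for which $\varphi(y)+\ell\cdot y$ agrees at these points form a hyperplane. By Fubini's theorem, for almost every $\ell$ we have $\sigma_0>0$ almost surely. Now apply Theorem \ref{t1}(iii), whose proof involves only the scalar $v_n$.
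\end{proof}

\subsection{Hyperbolic driver $\rightarrow$ hyperbolic response}

Theorem \ref{t2} leaves a gap, because $\lambda_c<0$ does not imply synchronization. For example, let a cat map weakly force a map with an attracting orbit of period two. Then two response states correspond to each driver state, and the conditional entropy is zero. For hyperbolic measures the gap can be closed. The hyperbolicity need not be uniform, and $\mu$ need not be mixing.

\subsubsection*{Results of causality detection}

\begin{theorem}\label{t3}
Let $\mu$ be a hyperbolic SRB measure satisfying (H1). Then the limit formulas (\ref{lim}) hold for $U=X$ and for every continuous function $V_0$ of $z$ that meets the assumptions of Section 2.1.

In particular, assume also (H2). Then, almost surely, all three measures for $X|Y$ tend to $1$, and each measure for $Y|X$ tends to $1$ if the systems are synchronized and has upper limit below $1$ if they are not.
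\end{theorem}

The first statement is proved in the Appendix. For the second, note that by (H1) and (H2) three conditions are equivalent: the systems are synchronized; $Y_0$ is a function of $X_0$; the first coordinate of $Y_0$ is a function of $X_0$.

The theorem also covers the absence of coupling. Suppose that $\mu$ is a product measure and both systems satisfy (H1). Then $\theta=0$ and $\E\kappa_M(V_0,V')=1$, so $M$ and $CM$ tend to $0$ in both directions. So does $L$, if spheres have measure zero.

All hypotheses of Theorems \ref{t2} and \ref{t3} hold, for instance, when a cat map drives a generic small perturbation of a cat map, with generic recorded functions and a large embedding dimension. The coupled map is then Anosov, and \cite{takens,stark} give the reconstructions.

\subsection{Hénon $\rightarrow$ Hénon}

In the three Hénon examples of \cite{source}, the recorded variables satisfy
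\begin{align*}
x_1(n+1)&=1.4-x_1^2(n)+b_1x_1(n-1),\\
y_1(n+1)&=1.4-Cx_1(n)y_1(n)-(1-C)y_1^2(n)+b_2y_1(n-1),
\end{align*}
with $b_1,b_2\in\{0.1,0.3\}$. The delay is $1$ and the embedding dimension is $5$.

\subsubsection*{Results of causality detection}

Let $C\ne0$. Let $\mu$ be any ergodic measure with compact support for which the driver has positive entropy and $\mu\{y_1=0\}=0$. The vector $X_n$ contains the driver state, so (H1) holds. The second equation can be solved for $x_1(n)$. Hence $Y_n$ determines $x_1(n-1)$ and $x_1(n-2)$, which gives (H2).

By Theorem \ref{t2}, the three measures for $X|Y$ tend to $1$ at \emph{every} nonzero coupling. Under these assumptions, their gradual growth with $C$ is a finite-sample effect. In the limit, only the measures for $Y|X$ carry information about synchronization.

\subsection{Chaotic system and rotation, without coupling}

One might expect the measures to stay below $1$ whenever $V_0$ is not a function of $U_0$. This is false. Let $A$ be the cat map, and consider
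\[
F(x_1,x_2)=(x_1+\alpha,Ax_2)\ \text{ on }\mathbb{T}^1\times\mathbb{T}^2,\qquad G(y)=y+\beta\ \text{ on }\mathbb{T}^1 .
\]
Let $\mu$ be Lebesgue measure, and let $X$ and $Y$ be any delay reconstructions that embed the two tori. The two systems are independent. The choice of $\beta$ below follows a classical idea from Diophantine approximation, cf.\ \cite{kl}.

\subsubsection*{Results of causality detection}

\begin{theorem}\label{t4}
There are $\alpha,\beta$ for which $\mu$ is ergodic and, almost surely,
\[
M(Y|X),\ L(Y|X),\ CM(Y|X)\to1,\qquad\limsup M(X|Y)<1,\qquad\limsup L(X|Y)<1 .
\]
Thus all three methods report that the rotation drives the chaotic system.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the distance to the nearest integer. Put $q_i=2^{i!}$, $\alpha=\sum_{i\ge1}1/q_i$ and $\varepsilon_i=q_i\sum_{l>i}1/q_l$. Then $\alpha$ is irrational, $\varepsilon_i\equiv q_i\alpha\pmod1$, and $\varepsilon_i\le2q_i/q_{i+1}$. The sums $\beta=\sum_{i\in I}\varepsilon_i$ are different for different sets $I$ of positive integers. We can therefore choose $I$ so that $1,\alpha,\beta$ are rationally independent. As $A$ is mixing, $\mu$ is then ergodic. With $m_j=\sum_{i\in I,\,i\le j}q_i$,
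\[
m_j\le2q_j,\qquad\|\beta-m_j\alpha\|\le4q_{j+1}/q_{j+2}.
\]

Take $U=X$. By Lemma \ref{l1}(b), for all but $o(N)$ indices $n$, every lag $l=r_i(n)-n$ satisfies $\|l\alpha\|=O(\rho_N)$. Choose $j$ with $q_j\le\rho_N^{-1/2}<q_{j+1}$. Then $|l|<N<q_{j+1}^{2d+2}$, and
\[
\|l\beta\|\le m_j\|l\alpha\|+N\|\beta-m_j\alpha\|\le O(\rho_N^{1/2})+4q_{j+1}^{2d+3}/q_{j+2}\to0,
\]
because $q_{j+2}=q_{j+1}^{j+2}$. So, for these $n$, the points $Y_{r_i(n)}$ approach $Y_n$ uniformly. Lemma \ref{l3}(a) gives the limits of $M(Y|X)$ and $L(Y|X)$. Also $\av{(v_n-\hat v_n)^2}\to0$, which gives that of $CM(Y|X)$.

Finally, $h(X|Y)>0$, since the cat map has positive entropy and the rotation has none. Theorem \ref{t1}(ii) gives the last two claims.
\end{proof}

Here $\mu$ is SRB and (H1) holds, so hyperbolicity cannot be removed from the first statement of Theorem \ref{t3}. On the other hand, Theorem \ref{t1}(ii) shows that $M$ and $L$ cannot tend to $1$ for two independent, jointly ergodic sequences of positive entropy.

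\section{Conclusion}

The numerical finding of \cite{source} has been proved, in the limit of long data, for two large classes of systems. For maps and flows with an SRB measure, a positive conditional exponent guarantees that the driver is identified. For hyperbolic SRB measures of maps, the methods separate synchronized from unsynchronized systems exactly. Neither result needs decay of correlations. Without entropy or hyperbolicity, convergence of the cross-mapping to $1$ does not even imply dependence.

The results have limits. They concern stationary noise-free data, with neighbors taken from the whole record, and they give no rate in $N$. We have not proved that the nine examples of \cite{source} carry SRB measures with the numerically observed exponents. Unsynchronized flows with $\lambda_c\le0$ are not covered.

\section{Appendix}

We prove (\ref{ind}) under the assumptions of Theorem \ref{t3}. The plan is to match most of the orbit with independent orbit segments so precisely that the nearest neighbors do not change. Coupling with independent blocks goes back to Berbee \cite{berbee}, and coupling along stable manifolds to the approach of Young \cite{young}.

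\subsection{Facts from smooth ergodic theory}

\begin{itemize}
\item[(F1)] \cite{ls,ly} There is a measurable partition $\xi$, with $T^{-1}\xi$ finer than $\xi$, such that almost every atom $\xi(z)$ is a relatively compact neighborhood of $z$ in the unstable manifold $W^u(z)$. The conditional measure $\mu_z$ on $\xi(z)$ has a density that is the restriction of a positive continuous function on $W^u(z)$. A $\mu$-null set has zero volume in almost every unstable manifold. For some $\chi>0$, the atoms under $T^{-i}$ and the local stable manifolds under $T^i$ have diameter $O(e^{-\chi i})$, with constants depending on the point.

\item[(F2)] \cite{ps} Up to a null set, the space is a countable disjoint union of sets $\Lambda$ of positive measure (small pieces of Pesin blocks) with the following property. For $w,z'\in\Lambda$, the local stable manifold of $w$ meets the local unstable manifold of $z'$ in one point $[w,z']$. The resulting holonomies between local unstable manifolds are absolutely continuous in both directions.

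\item[(F3)] \cite{varandas} For an ergodic measure of a continuous map $F$ on a compact metric space, let $\tau_n(x,\varepsilon)$ be the first return time of $x$ to its Bowen ball of length $n$ and radius $\varepsilon$. Then $\lim_{\varepsilon\to0}\liminf_nn^{-1}\log\tau_n(x,\varepsilon)=h(F)$ almost everywhere.
\end{itemize}

If $S>1$ is a Lipschitz constant of $F$, that Bowen ball contains the ball of radius $\varepsilon S^{-n}$. As $h(F)>0$, return times to $\rho$-balls almost surely grow at least like a positive power of $1/\rho$. The same holds for $F^{-1}$. By (H1), $x\mapsto U_0$ is bi-Lipschitz on the support. With $B=\lceil\log N\rceil^3$ we conclude that
\begin{equation}\label{ret}
\mu\Bigl\{\min_{0<|l|\le B}|U_l-U_0|\le2\rho_N\Bigr\}\to0 .
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{l4}
For every $\eta>0$ there are constants $q,C$ and a union of atoms $\Gamma$, with $\mu(\Gamma)>1-\eta$, such that for $z\in\Gamma$:
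\begin{itemize}
\item[(a)] $\operatorname{diam}T^{-i}\xi(z)\le Ce^{-\chi i}$ for all $i\ge0$;
\item[(b)] there are jointly distributed $w\sim\mu_z$, $w'\sim\mu$ and $o\in\{1,\dots,q\}$ such that, with probability at least $1-\eta$, $|T^{o+i}w-T^iw'|\le Ce^{-\chi i}$ for all $i\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $w\sim\mu_z$. If $w\in\Lambda$, draw $z'$ from $\mu(\cdot|\Lambda)$ and put $w^*=[w,z']$. Let $Z$ be a $\mu$-null set. By (F1), $Z$ has zero volume in $W^u(z')$ for almost every $z'$. For such $z'$, (F2) shows that $\{w\in\Lambda:[w,z']\in Z\}$ is $\mu_z$-null. By Fubini's theorem, $w^*$ has a density $\phi$ with respect to $\mu$.

Choose $o$ independently and uniformly in $\{1,\dots,q\}$. Then $T^ow^*$ has density $q^{-1}\sum_{l=1}^q\phi\circ T^{-l}$, which tends to $1$ in $L^1(\mu)$ by the mean ergodic theorem. The maximal coupling gives $w'\sim\mu$ that equals $T^ow^*$ with probability tending to $1$ as $q\to\infty$. The point $w^*$ lies on the local stable manifold of $w$. So, by (F1), almost every atom satisfies (a) and (b) for all large $q$ and $C$. Fix them large enough for a set of atoms of measure above $1-\eta$. The construction is measurable in $z$.
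\end{proof}

\begin{lemma}\label{l5}
For every $\eta>0$ there are a set $H$ with $\mu(H)>1-\eta$ and constants $C',\rho_0>0$ such that, for all $a\in\mathbb{R}^d$, $0\le\rho\le\rho_0$ and $0<\delta\le\rho_0$,
\[
\mu(H\cap D)\le C'\sqrt\delta,\qquad\text{where } D=\bigl\{z:\bigl||U_0(z)-a|-\rho\bigr|\le\delta\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose the unstable space were tangent to the $y$-fibers on a set of positive measure, hence almost everywhere. The stable space would then project onto the tangent space of the driver. All exponents of $F$ would be negative, contradicting $h(F)>0$. So, by (H1), $U_0$ has nonzero derivative along $W^u(w)$ at almost every $w$.

Choose a small coordinate box around $w$ in $W^u(w)$, with a coordinate $t$ for which $|\partial_tU_0|\ge1$. If the box and $\rho_0$ are small enough and $D$ meets the box, then $\psi=|U_0-a|^2$ satisfies
\[
\partial_t^2\psi=2|\partial_tU_0|^2+2(U_0-a)\cdot\partial_t^2U_0\ge1
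\]
throughout the box. On $D$, $\psi$ lies in an interval of length at most $4\rho_0\delta$. So $D$ meets each $t$-line in a set of length $O(\sqrt\delta)$. By (F1), the density of $\mu_w$ is bounded, and the part of $\xi(w)$ in a small ball around $w$ lies in the box.

Let $H_l$ be the set of $w$ such that $\mu_w(D\cap\{|z-w|<1/l\})\le l\sqrt\delta$ for all $a$ and all $\rho,\delta\le1/l$. We have shown that these sets increase to a set of full measure. Take $H=H_l$ with $l$ large, and $\rho_0=1/l$. Cover the support of $\mu$ by finitely many sets of diameter below $1/l$. For every atom $\xi(z)$, each of these sets meets $H\cap D$ in $\mu_z$-measure at most $l\sqrt\delta$. Sum over the cover and integrate over $z$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Fix $\eta>0$. Constants in $O(\eta)$ do not depend on $\eta$. Put $b=\lceil\log N\rceil^2$ and $J=\lfloor N/B\rfloor$. For each $N$ we use auxiliary randomness independent of $z$. All exceptional probabilities below are summable in $N$, so the corresponding assertions hold almost surely for large $N$.

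\subsubsection*{Step 1: an artificial sample}

Let $\mathcal F_t$ be generated by the partition $T^{-t}\xi$. These $\sigma$-algebras increase with $t$. Let $t_1$ be the first $t\ge1$ with $T^tz\in\Gamma$, and let $t_{j+1}$ be the first $t\ge t_j+q+B+2b$ with $T^tz\in\Gamma$. These are stopping times.

Using fresh randomness, draw $z_j$ from the law of $z$ given $\mathcal F_{t_{j+1}}$. Given $\mathcal F_{t_j}$, the point $w_j=T^{t_j}z_j$ has the conditional distribution on the atom $\xi(T^{t_j}z)$. Attach $(o_j,w_j')$ to it as in Lemma \ref{l4}(b).

Everything drawn before stage $j$ depends only on $\mathcal F_{t_j}$ and earlier auxiliary randomness. Conditionally on all this, $w_j'$ has law $\mu$ and the coupling succeeds with probability at least $1-\eta$. Hence $w'_1,\dots,w'_J$ are independent with law $\mu$. By Azuma's inequality, at most $2\eta J$ couplings fail.

The artificial sample consists of the $J$ independent blocks $(T^iw_j')_{b<i\le b+B}$, with their values of $U$ and $V$. Suppose that stage $j$ succeeds and $t_j+q+B+2b\le N$. Then we match $T^iw_j'$ with $T^tz$, where $t=t_j+o_j+i$. Both points are within $Ce^{-\chi b}$ of $T^tz_j$. For the first this is Lemma \ref{l4}(b). For the second it is Lemma \ref{l4}(a), because $T^{t_{j+1}}z_j$ and $T^{t_{j+1}}z$ lie in the same atom of $\Gamma$ and $t\le t_{j+1}-b$.

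Waiting for $\Gamma$ takes at most $\eta N$ of the first $N$ steps, by Birkhoff's theorem, and $q+2b=o(B)$. So all but $O(\eta)N$ points of each sample are matched. Matched values of $V$ differ by $o(1)$. Matched values of $U$ differ by at most $\delta$, a constant multiple of $e^{-\chi b}$, which is smaller than every power of $1/N$.

\subsubsection*{Step 2: the neighbors agree}

Call an artificial point bad if it lies outside $H$, or if its $U$-value is within $2\rho_N$ of that of another point in its block. By (\ref{ret}) and Hoeffding's inequality for the independent blocks, there are $O(\eta)N$ bad points.

Apply Lemma \ref{l1}(a),(b), which are deterministic, to both samples with $k+1$ neighbors. All but $O(\eta)N$ matched points $n$ have the following properties:
\begin{itemize}
\item in each sample, the $k+1$ nearest neighbors of $n$ are matched;
\item in the artificial sample, these neighbors lie within $\rho_N$ of $n$, and neither they nor $n$ are bad.
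\end{itemize}
For such $n$, these $k+2$ artificial points lie in different blocks, and points of different blocks are independent with law $\mu$. Use Lemma \ref{l5} and a union bound over pairs and triples of points from different blocks. Outside an event of probability $O(N^3\delta^{1/4})$, all such $n$ satisfy, in the artificial sample,
\[
d_1(n)>\sqrt\delta,\qquad d_{j+1}(n)-d_j(n)>4\delta\quad(1\le j\le k).
\]
Distances between matched points differ by at most $2\delta$ in the two samples. So $n$ has the same $k$ nearest neighbors in both, in the same order. The ratios $d_j/d_1$ differ by factors $1+O(\sqrt\delta)$, so the weights differ by $o(1)$ uniformly.

\subsubsection*{Step 3: the averages}

First consider the average (\ref{ind}) for the artificial sample. Condition on the driver coordinates of $w_1',\dots,w_J'$. This fixes the $U$-values, neighbors and weights, and the blocks remain independent. By (H1), each single $U$-value determines the driver coordinate of its block. So the conditional law of $V$ at a point with $U$-value $u$ is the law of $V_0$ given $U_0=u$.

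For all but $O(\eta)N$ points $n$, the points $r_i$ and $r_j$ lie in different blocks. The conditional mean of $c_nf(V_{r_i})g(V_{r_j})$ is then $c_n\tilde f(U_{r_i})\tilde g(U_{r_j})$. By Lemma \ref{l1}(a), one block affects $O(B)$ terms. McDiarmid's inequality bounds the probability that the average differs from its conditional mean by more than $\eta$ by $2\exp(-c\eta^2N/B)$, with $c>0$.

Lemma \ref{l1}(c) also holds for the artificial sample, with Hoeffding's inequality in place of Birkhoff's theorem. It lets us replace $U_{r_i}$ and $U_{r_j}$ by $U_n$. The artificial average (\ref{ind}) is therefore $O(\eta)+o(1)$.

Now replace $\tilde f\tilde g$ by a continuous function with the same bound, at distance at most $\eta$ in $L^1$ of the law of $U_0$. This changes the averages of both samples by at most $\eta+o(1)$. By Steps 1 and 2, their terms then agree up to $o(1)$, apart from $O(\eta)N$ terms. So the average (\ref{ind}) for the true orbit is $O(\eta)+o(1)$ almost surely.

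Letting $\eta\to0$ proves (\ref{ind}), and Lemma \ref{l3}(b) completes the proof. \qed

\end{document}
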